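\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{fact}[proposition]{Fact}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cp}[2]{\langle #1,#2\rangle}
\newcommand{\mS}{(\mu{\subseteq})}
\newcommand{\mR}{(\mu{\subseteq}{\supseteq})}
\newcommand{\mC}{(\mu\mathit{CUM})}
\newcommand{\Th}{\mathit{Th}}

\title{Essentially smooth preferential structures of level 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gabbay and Schlechta represent cumulative choice functions by essentially
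smooth preferential structures with three levels of arrows. We give a short,
direct proof of their result. It uses only two levels, which answers a
question they left open, and it needs no Axiom of Choice. We also show that
their statement requires a proviso for sets with empty choice, and determine
this proviso exactly.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

This note has two aims:
\begin{enumerate}
\item to simplify the proof of the main representation theorem of
\cite{GS09}, and
\item to show that the third level of arrows in that theorem is superfluous.
\end{enumerate}

In a preferential structure, an arrow from $y$ to $x$ prevents $x$ from being
minimal in any set containing both. Such structures go back to \cite{Sho87}
and \cite{BS85}. The rules of cumulative reasoning go back to \cite{Gab85},
and \cite{KLM90} showed that smooth preferential structures correspond to the
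stronger system $P$. To reach the weaker logics, Gabbay and Schlechta
\cite{GS09} allow arrows to attack other arrows. Their main result,
Proposition 3.15, says that a function $\mu$ with $\mu(X)\subseteq X$ and
\[
\mu(X)\subseteq Y,\ \ \mu(Y)\subseteq X\quad\Rightarrow\quad\mu(X)=\mu(Y)
\]
is represented by an essentially smooth structure of level 3. (Numbers refer
to the arXiv version of \cite{GS09}. The theory is presented again in
\cite{GS08} and \cite{GS10}. We know of no other proof.)

Their proof has two stages. The first makes copies of the points, indexed by
choice functions, and joins them by level 1 arrows. The second repairs each
arrow, so that it works in some sets and fails in others. This repair, their
Lemma 3.14, takes two more families of choice functions and two more levels.

We index the copies differently, and then nothing has to be repaired. For each
set $X$ with $x\in\mu(X)$ we make one copy $\cp xX$, whose only task is to
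survive in $X$. We attack it from everywhere, and let the elements of $\mu(X)$
cancel the attacks which come from $X$. If $x\in Y-\mu(Y)$, then
$\mu(X)\neq\mu(Y)$, so by the condition above $\mu(Y)\not\subseteq X$ or
$\mu(X)\not\subseteq Y$. In the first case $\mu(Y)$ contains an attacker
which is never cancelled. In the second case $Y$ lacks one of the cancelling
points. Either way the copy dies in $Y$. This is essentially the whole proof.

\subsection{Relation to earlier work}

The ingredients have precedents. The canonical cumulative model of
\cite{KLM90} has one state for each class of equivalent premises, labelled by
the set of its normal worlds. Our copies are, roughly, the elements of these
labels. Parallel arrows, each cancelled by a single point, occur in the proof
of Proposition 3.7 of \cite{GS09}, on structures which need not be smooth.
The alternative ``$\mu(Y)\not\subseteq X$ or $\mu(X)\not\subseteq Y$'' is also
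used in their Lemma 3.14. What is new here is to apply it to copies of points
instead of copies of arrows, so that the origin of the attack can still be
chosen.

\subsection{Purpose of this paper}

The main result is Proposition \ref{main}. Its proof uses only the definitions
and the immediate Fact \ref{two}. Under exactly the hypotheses of
\cite[Proposition 3.15]{GS09}, it gives a representing structure of level 2,
hence also of level 3.

One point needs care. If $\mu(Y)=\emptyset$, although some element of $Y$ is
chosen in another set, then \emph{no} representing structure is essentially
smooth for $Y$. The hypotheses of \cite{GS09} do not exclude this, see
Example \ref{empty}. Our structure represents $\mu$ in this case too, and it
is essentially smooth for all other sets. So it achieves everything in the
original statement that can be achieved.

The remaining results are complements: the analogue without smoothness, the
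converse, and the logical versions. We do not treat total smoothness, the
stronger notion also studied in \cite{GS09}.

\section{Generalized preferential structures}

\subsection{Introduction}

The notions in Definitions \ref{cond}--\ref{smooth} are those of \cite{GS09}.
Throughout, $U$ is a set of \emph{points}, and $\cY\subseteq\cP(U)$.

\begin{definition}\label{cond}
For $\mu:\cY\to\cP(U)$ we consider the following conditions, where $X,Y$ range
over $\cY$.
\begin{center}
\begin{tabular}{|l|l|}
\hline
$\mS$ & $\mu(X)\subseteq X$\\
$\mC$ & $\mu(X)\subseteq Y\subseteq X\ \Rightarrow\ \mu(X)=\mu(Y)$\\
$\mR$ & $\mu(X)\subseteq Y,\ \mu(Y)\subseteq X\ \Rightarrow\ \mu(X)=\mu(Y)$\\
$(\cap)$ & $X\cap Y\in\cY$\\
\hline
\end{tabular}
\end{center}
\end{definition}

\begin{definition}
A \emph{(generalized preferential) structure} $\cX$ consists of a set of pairs
$\cp xi$ with $x\in U$, called \emph{copies} of $x$, and a set of
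\emph{arrows}. A point may have any number of copies, including none.
\begin{enumerate}
\item Every arrow starts at a copy and \emph{attacks} one object. An arrow of
level 1 attacks a copy, and an arrow of level $n+1$ attacks an arrow of level
$n$. Different arrows may have the same origin and the same target.
\item $\cX$ has \emph{level $n$} iff none of its arrows has level greater than
$n$. All structures are assumed to have finite level.
\item Let $\alpha$ start at a copy of $y$. We say that $\alpha$ is \emph{from}
$X$ iff $y\in X$. If $\alpha$ attacks a copy of $x$, set $O(\alpha):=\{y\}$
and $D(\alpha):=\{x\}$. If it attacks an arrow $\beta$, set
$O(\alpha):=\{y\}\cup O(\beta)$ and $D(\alpha):=D(\beta)$.
\end{enumerate}
\end{definition}

\begin{definition}
Validity is defined by downward induction on the level.
\begin{enumerate}
\item $\alpha$ is a \emph{valid $X$-to-$Y$ arrow} iff $O(\alpha)\subseteq X$,
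$D(\alpha)\subseteq Y$, and each attack on $\alpha$ from $X$ is attacked by a
valid $X$-to-$Y$ arrow. If $X=Y$, we say that $\alpha$ is \emph{valid in $X$}.
\item For $A\subseteq X$, $\alpha$ is a \emph{valid $A\Rightarrow X$ arrow}
iff $\alpha$ is from $A$, $O(\alpha)\cup D(\alpha)\subseteq X$, and each
attack on $\alpha$ from $X$ is attacked by a valid $A\Rightarrow X$ arrow.
\end{enumerate}
\end{definition}

\begin{definition}\label{smooth}
Let $\mu_\cX(X)$ be the set of those $x\in X$ which have a copy not attacked
by any arrow valid in $X$. The structure $\cX$ \emph{represents} $\mu$ iff
$\mu_\cX(X)=\mu(X)$ for all $X\in\cY$. It is \emph{essentially smooth for $X$}
iff
\begin{itemize}
\item[(E1)] each $x\in\mu_\cX(X)$ has a copy such that every attack on this
copy from $X$ is attacked by a valid $\mu_\cX(X)\Rightarrow X$ arrow, and
\item[(E2)] each copy of each $x\in X-\mu_\cX(X)$ is attacked by a valid
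$\mu_\cX(X)\Rightarrow X$ arrow.
\end{itemize}
It is \emph{essentially smooth} iff this holds for all $X\in\cY$.
\end{definition}

At level 2, an attack on an arrow cannot itself be attacked. The definition of
validity therefore reduces to the following.

\begin{fact}\label{two}
In a level 2 structure, let $O(\alpha)\subseteq X$ and $D(\alpha)\subseteq Y$.
Then $\alpha$ is a valid $X$-to-$Y$ arrow iff it is not attacked from $X$.
If $\alpha$ is valid in $X$ and is from $A\subseteq X$, then it is a valid
$A\Rightarrow X$ arrow. \qed
\end{fact}

\begin{definition}
A set $Y\in\cY$ is \emph{exceptional} for $\mu$ iff $\mu(Y)=\emptyset$ and
$Y\cap\mu(X)\neq\emptyset$ for some $X\in\cY$.
\end{definition}

In particular, there are no exceptional sets if $\mu(Y)\neq\emptyset$ for all
non-empty $Y\in\cY$.

\begin{fact}\label{exc}
Let $\cX$ represent $\mu$ and be essentially smooth for $Y\in\cY$. If
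$\mu(Y)=\emptyset$, then no element of $Y$ has a copy. Thus $Y$ is not
exceptional.
\end{fact}

\begin{proof}
By (E2), such a copy would be attacked from $\emptyset$, which is impossible.
On the other hand, every element of every $\mu(X)$ has a copy.
\end{proof}

\begin{example}\label{empty}
Let $U:=\{a,b\}$, $\cY:=\cP(U)$, $\mu(\{a\}):=\emptyset$, and $\mu(X):=X$
otherwise. Then $\mS$ and $(\cap)$ hold. So does $\mC$, whose only non-trivial
instance is $X=\{a\}$, $Y=\emptyset$. But $a\in\mu(U)$, so $\{a\}$ is
exceptional, and $\mu$ has no essentially smooth representation of any level.
(In the proof of \cite[Proposition 3.15]{GS09}, the product indexing the
copies of $a$ is empty here.)
\end{example}

\subsection{Results without smoothness}

We begin with the existence part of \cite[Proposition 3.7]{GS09}, where the
method appears in its plainest form: a copy indexed by $X$ survives in no
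other non-empty set. The next section does not depend on this one.

\begin{proposition}\label{plain}
Let $\eta,\rho:\cY\to\cP(U)$ satisfy $\rho(X)\subseteq\eta(X)$ for all
$X\in\cY$, and $\rho(\emptyset)=\eta(\emptyset)$ if $\emptyset\in\cY$. Then
there is a level 2 structure such that, for all $Y\in\cY$,
\[
\rho(Y)=\{x\in\eta(Y):\text{some copy of $x$ is attacked by no valid
$Y$-to-$\eta(Y)$ arrow}\}.
\]
In particular, taking $\eta$ to be the identity, every $\mu$ with $\mS$ is
represented by a level 2 structure.
\end{proposition}

\begin{proof}
(1) \emph{The construction.}
Take the copies $\cp x\emptyset$ for $x\in U$, and $\cp xX$ for $X\in\cY$,
$x\in\rho(X)$. Each copy $\cp xX$ receives an unattacked arrow from
$\cp y\emptyset$ for every $y\in U-X$. For all $y,z\in X$, it also receives
an arrow from $\cp y\emptyset$ which is attacked only from $\cp z\emptyset$.

(2) \emph{Representation.}
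For $Y=\emptyset$ no arrow is valid, and both sides equal $\eta(\emptyset)$.
Let $Y\neq\emptyset$ and $x\in\eta(Y)$. If $Y=X$, all attacks on $\cp xX$ from
$Y$ are attacked from $Y$. If $Y\not\subseteq X$, any $y\in Y-X$ gives a valid
attack on $\cp xX$. If $Y\subsetneq X$, any $y\in Y$ and $z\in X-Y$ give one.
So the only copy of $x$ which can survive is $\cp xY$. It does survive if it
exists, and it exists iff $x\in\rho(Y)$.
\end{proof}

\subsection{Results with essential smoothness}

\begin{proposition}[Main result]\label{main}
Let $\mu:\cY\to\cP(U)$ satisfy $\mS$ and $\mR$, or else $\mS$, $(\cap)$ and
$\mC$. Then $\mu$ is represented by a level 2 structure which is essentially
smooth for every $Y\in\cY$ that is not exceptional.
\end{proposition}

\begin{proof}
The second set of hypotheses implies the first: if $\mu(X)\subseteq Y$ and
$\mu(Y)\subseteq X$, then $\mu(X)=\mu(X\cap Y)=\mu(Y)$ by $\mS$ and $\mC$.

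\medskip\noindent
(1) \emph{The construction.}
The copies are the pairs $\cp xX$ with $X\in\cY$ and $x\in\mu(X)$. For any two
copies $\cp yY$ and $\cp xX$, possibly equal, and for each $z\in\mu(X)$, take
an arrow
\[
\alpha_z:\cp yY\to\cp xX .
\]
If $y\in X$, attack it by one arrow
\[
\beta_z:\cp zX\to\alpha_z .
\]
There are no other arrows. Now fix $Y\in\cY$. We use Fact \ref{two}
throughout.

\medskip\noindent
(2) \emph{Elements of $\mu(Y)$ survive.}
Let $x\in\mu(Y)$, and consider the copy $\cp xY$. Every $\alpha_z$ attacking
it from $Y$ is attacked by $\beta_z$. As $z\in\mu(Y)\subseteq Y$, this
$\beta_z$ is a valid $\mu(Y)\Rightarrow Y$ arrow, and $\alpha_z$ is not valid
in $Y$. So $x\in\mu_\cX(Y)$.

\medskip\noindent
(3) \emph{Elements of $Y-\mu(Y)$ do not.}
Let $x\in Y-\mu(Y)$, and let $\cp xX$ be any copy of $x$. Then
$x\in\mu(X)-\mu(Y)$, so by $\mR$
\[
\mu(Y)\not\subseteq X\quad\text{or}\quad\mu(X)\not\subseteq Y. \tag{$*$}
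\]

Case 1: $\mu(Y)\neq\emptyset$. As $\mu(X)\neq\emptyset$ too, $(*)$ gives
$y\in\mu(Y)$ and $z\in\mu(X)$ with $y\notin X$ or $z\notin Y$. Consider
$\alpha_z:\cp yY\to\cp xX$. If $y\notin X$, it is not attacked at all. If
$z\notin Y$, it is not attacked from $Y$. So it is valid in $Y$, and it is a
valid $\mu(Y)\Rightarrow Y$ arrow.

Case 2: $\mu(Y)=\emptyset$. Then $Y$ is exceptional, as $x\in Y\cap\mu(X)$.
By $(*)$ there is $z\in\mu(X)-Y$, and $\alpha_z:\cp xX\to\cp xX$ is valid in
$Y$.

\medskip\noindent
By (2) and (3), $\mu_\cX(Y)=\mu(Y)$. Moreover, (2) shows (E1). If $Y$ is not
exceptional, Case 2 does not occur, and Case 1 shows (E2).
\end{proof}

\begin{remark}
(1) The proof does not use the Axiom of Choice. In the finite case there are
$s:=\sum_{X\in\cY}|\mu(X)|$ copies and at most $2s^2|U|$ arrows. By
comparison, the first stage in \cite{GS09} makes
$\prod\{|\mu(X)|:x\in X-\mu(X)\}$ copies of each point $x$.

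(2) One may prefer every point to have a copy. By Fact \ref{exc}, essential
smoothness then requires $\mu(Y)\neq\emptyset$ for all non-empty $Y\in\cY$.
In that case, give each point without a copy a new one, and attack it by an
unattacked arrow from each old copy. If $x\in Y$ is such a point, then
$x\notin\mu(Y)$, and the arrow from $\cp yY$, for any $y\in\mu(Y)$, is a valid
$\mu(Y)\Rightarrow Y$ arrow. The rest of the proof is unchanged.

(3) We can now see why the third level arose. Let $x,y\in X\subseteq Y$,
$x\in\mu(X)-\mu(Y)$ and $y\in\mu(Y)$. The repair in \cite{GS09} makes a given
attack of $y$ on $x$ succeed in $Y$ and fail in $X$. By Fact \ref{two}, this is
impossible at level 2. But here $(*)$ gives $\mu(Y)\not\subseteq X$, so the
copy $\cp xX$ can be attacked from another element of $\mu(Y)$, outside $X$.
\end{remark}

We turn to the converse. The argument for $\mR$ below is that of
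\cite[Fact 3.6]{GS09}, included for completeness.

\begin{corollary}\label{char}
The following are equivalent for $\mu:\cY\to\cP(U)$:
\begin{enumerate}
\item $\mu$ satisfies $\mS$ and $\mR$, and has no exceptional sets;
\item $\mu$ is represented by an essentially smooth structure of level 2;
\item $\mu$ is represented by an essentially smooth structure of some finite
level.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition \ref{main} shows $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is
trivial. Assume (3). Then $\mS$ holds by definition, and no set is exceptional
by Fact \ref{exc}.

Suppose $\mu(X)\subseteq Y$, $\mu(Y)\subseteq X$ and $x\in\mu(X)-\mu(Y)$. Take
a copy of $x$ as in (E1) for $X$. By (E2) for $Y$, it is attacked by a valid
$\mu(Y)\Rightarrow Y$ arrow $\gamma_1$. This arrow is from $X$, so by (E1) it
is attacked by a valid $\mu(X)\Rightarrow X$ arrow $\gamma_2$. That one is
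from $Y$, so by the validity of $\gamma_1$ it is attacked by a valid
$\mu(Y)\Rightarrow Y$ arrow $\gamma_3$. Continuing alternately, the validity
of $\gamma_n$ yields $\gamma_{n+2}$. We obtain arrows of every level, a
contradiction. So $\mu(X)\subseteq\mu(Y)$, and equality follows by symmetry.
\end{proof}

Level 2 cannot be lowered, as an example from \cite{GS09} shows.

\begin{example}
Let $U:=\{a,b,c\}$, $\cY:=\cP(U)$, $\mu(\{a,b\}):=\{b\}$, and $\mu(X):=X$
otherwise. Then $\mS$, $(\cap)$ and $\mC$ hold, and no set is exceptional. In a
level 1 structure, a copy of $a$ which survives in $U$ also survives in
$\{a,b\}$. So no such structure represents $\mu$.
\end{example}

\subsection{Translation to logics}

Fix a classical propositional language. Let $U$ be its set of models, $M(T)$
the set of models of a theory $T$, and $\Th(X)$ the set of formulas true
throughout $X$. Let $\cY$ consist of all sets $M(T)$. A \emph{logic} assigns to
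each theory $T$ a set $C(T)$ of consequences. A structure $\cX$
\emph{represents} it iff $C(T)=\Th(\mu_\cX(M(T)))$ for all $T$.

\begin{definition}
Let $N$ be the union of all $M(S)$ such that $C(S)$ is inconsistent. We
consider the following rules.
\begin{center}
\begin{tabular}{|l|l|}
\hline
(LLE) & $M(T)=M(T')\ \Rightarrow\ C(T)=C(T')$\\
(CCL) & $C(T)$ is classically closed\\
(SC) & $C(T)$ contains the classical consequences of $T$\\
$({\subseteq}{\supseteq})$ &
 $T\subseteq C(T'),\ T'\subseteq C(T)\ \Rightarrow\ C(T)=C(T')$\\
(N) & $C(T)=\Th(M(C(T))-N)$\\
\hline
\end{tabular}
\end{center}
\end{definition}

If consistent theories have consistent consequences, then $N=\emptyset$, and
(N) is just (CCL). The next result is \cite[Proposition 3.16]{GS09}, with
level 2 in place of level 3, and with (N) added in part (2). This addition is
necessary: read Example \ref{empty} in a language with one variable, and set
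$C(T):=\Th(\mu(M(T)))$. The first four rules hold, but (N) fails for
$T=\emptyset$.

\begin{proposition}
\leavevmode
\begin{enumerate}
\item A logic is represented by a level 2 structure iff it satisfies (LLE),
(CCL) and (SC).
\item A logic is represented by an essentially smooth structure of level 2,
or equivalently of some finite level, iff it satisfies in addition
$({\subseteq}{\supseteq})$ and (N).
\end{enumerate}
\end{proposition}

\begin{proof}
We use the following observation. If $C(T)=\Th(\mu(M(T)))$ for all $T$, then
$T'\subseteq C(T)$ iff $\mu(M(T))\subseteq M(T')$. So the premises of
$({\subseteq}{\supseteq})$ and of $\mR$ say the same.

(A) \emph{Soundness.}
Let $\cX$ represent $C$. The first three rules are immediate. If $\cX$ is
essentially smooth, then $({\subseteq}{\supseteq})$ follows from Corollary
\ref{char} and the observation. If $C(S)$ is inconsistent, then
$\mu_\cX(M(S))=\emptyset$. So by Fact \ref{exc} no element of $N$ has a copy,
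and
\[
\mu_\cX(M(T))\subseteq M(C(T))-N\subseteq M(C(T)).
\]
Both outer sets have theory $C(T)$, which gives (N).

(B) \emph{Completeness.}
Set $\mu(M(T)):=M(C(T))$ for (1), and $\mu(M(T)):=M(C(T))-N$ for (2). This is
well defined by (LLE), and satisfies $\mS$ by (SC). We have
$C(T)=\Th(\mu(M(T)))$ by (CCL) and by (N), respectively. Thus (1) follows from
Proposition \ref{plain}.

In (2), $\mR$ holds by $({\subseteq}{\supseteq})$ and the observation. If
$\mu(M(S))=\emptyset$, then $C(S)$ is inconsistent, so $M(S)\subseteq N$, and
$M(S)$ meets no value of $\mu$. Hence no set is exceptional, and Proposition
\ref{main} gives the structure.
\end{proof}

\end{document}
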